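# A short proof of sharp non-uniqueness in law for SDEs, with one drift for all initial laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Röckner proved that, for any finite family of initial laws on $\mathbb R^d$, uniqueness in law for $dX=v\,dt+\sqrt2\,dW$ fails for some divergence-free $v\in L^r_tL^p\cap C_tL^s$, whenever $d/p+1/r>1$ and $1<s<d$. We give a short proof of a stronger statement: one explicit drift works for all initial laws. The drift consists of small balls that travel between the points of finer and finer grids according to a fixed timetable. Solutions are obtained by loading the balls according to optimal transport plans.

## 1. Introduction

Consider
$$
dX_t=v(t,X_t)\,dt+\sqrt2\,dW_t,\qquad t\in[0,T],\qquad \operatorname{Law}(X_0)=\mu . \tag{1}
$$

**Theorem.** *Let $d\ge2$, $T>0$, $1<s<d$, and let $p,r\in[1,\infty]$ satisfy $\frac dp+\frac1r>1$. There exist $\epsilon>0$ and a compactly supported, divergence-free Borel vector field*
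$$
v\in L^r([0,T];L^p(\mathbb R^d))\cap C([0,T];L^s(\mathbb R^d))
$$
*with the following property. For every probability measure $\mu$ on $\mathbb R^d$ and every $\gamma\in(0,1)$, equation (1) has infinitely many weak solutions, with pairwise different laws at time $T$, such that:*

1. *$\mathbf E\int_0^T|v(t,X_t)|^{1+\epsilon}\,dt<\infty$;*
2. *for every $t>0$, $X_t$ has a density $\rho(t)\ge(1-\gamma)e^{t\Delta}\mu$, and $\rho\in C((0,T];L^1)$.*

### Previous results

Krylov and Röckner [KR] proved strong well-posedness when $d/p+2/r<1$, so the threshold $s=d$ cannot be raised. Röckner, Zhang and Zhao [RZZ] gave a divergence-free supercritical drift in dimension $d\ge3$ with non-uniqueness from the origin. Lü, Röckner and Zhu [LRZ] proved non-uniqueness on the torus.

The best previous result for (1) is due to Lü and Röckner [LR, Theorem 1.1]. It is the theorem above with the quantifiers in the weaker order: finitely many initial laws and $\gamma$ are fixed first, and $v$ depends on them. Their proof is by convex integration with intermittent space-time jets. Lü [L] extended that method to nonlinear Fokker–Planck equations, using the Bogovskii operator on the whole space.

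There are also non-uniqueness constructions for advection–diffusion on the torus that avoid convex integration. They treat drifts in $L^\infty_tL^p(\mathbb T^2)$ with $p<2$ [MS], and in $L^r_tL^\infty$ with $r<2$ [MS, ChLi]. They do not give the theorem of [LR].

### What is new

**The statement.** The drift is explicit and independent of $\mu$ and $\gamma$. The theorem therefore contains [LR, Theorem 1.1] and its Fokker–Planck version [LR, Theorem 1.4]. Taking $\mu=\delta_x$ gives non-uniqueness from *every* starting point, whereas [LR, Corollary 1.2] gives a set of positive measure.

**The proof.** Two ideas make it short.

* The drift offers a trip between *every* pair of grid points. It can thus be fixed in advance, and the density is the only unknown.
* The error in the Fokker–Planck equation is a scalar, measured in the Kantorovich–Rubinstein norm. An optimal transport plan for the error gives the load of each trip. These loads are nonnegative numbers rather than amplitude functions, so no derivative of the error is ever estimated.

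As a result, we need no geometric lemma, amplitude cutoffs, improved Hölder inequality, mollification, inverse divergence operator, or coupled system of equations. All corrections stay in one cube, so the global corrector and the heat kernel estimates of [LR] also disappear.

**Borrowed ideas.** The successive correction of an error comes from convex integration, brought to this setting by Modena and Székelyhidi [MoSz]. Fast concentrated blobs that beat diffusion appear in [MoSa]. Keeping the concentrated part nonnegative is from [BCD], and temporal intermittency with a time corrector is from [ChLu]. Moving small pieces one at a time is inspired by [BCK]; see also [CCK].

### Tools and notation

We use two standard results. The first is used in the same way in [LR].

**Superposition principle** ([T, Theorem 2.5], with [KS, Chapter 5, Proposition 4.6]). Let $v$ be Borel, and let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures with $\int_0^T\!\int|v|\,d\mu_t\,dt<\infty$. Suppose that
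$$
\int\zeta\,d\mu_t-\int\zeta\,d\mu=\int_0^t\!\!\int(\Delta\zeta+v\cdot\nabla\zeta)\,d\mu_{t'}\,dt' \tag{2}
$$
for all $\zeta\in C_c^2(\mathbb R^d)$ and $t\in[0,T]$. Then (1) has a weak solution with $\operatorname{Law}(X_t)=\mu_t$ for all $t$.

**Kantorovich–Rubinstein duality** ([V, Theorems 1.3 and 1.14]). Let $Q=[0,1]^d$. For $F\in L^1(Q)$ with $\int F=0$, put
$$
|F|_*=\sup\Big\{\int F\zeta\,dx:\ \operatorname{Lip}\zeta\le1\Big\}.
$$
Then there is a measure $\pi\ge0$ on $Q\times Q$ with first marginal $F^-dx$, second marginal $F^+dx$, and $\int|x-y|\,d\pi=|F|_*$.

The definition of $|\cdot|_*$ immediately gives
$$
|F|_*\le\operatorname{diam}(\operatorname{supp}F)\,\|F\|_{L^1},\qquad |\operatorname{div}R|_*\le\|R\|_{L^1}, \tag{3}
$$
where $R$ is any smooth vector field on $\mathbb R^d$ supported in $Q$.

By the Brownian scaling $X_t\mapsto\lambda^{-1}X_{\lambda^2t}$, $v\mapsto\lambda v(\lambda^2t,\lambda x)$, we may assume $T=2$. Put $K=[1,2]\times Q$, and let $\iint$ denote integration over $K$.

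A **source** is a smooth function $f$ on $[1,2]\times\mathbb R^d$, supported in $K$, with $\int f(t,x)\,dx=0$ for every $t$. It need not vanish at $t=1$ or $t=2$. We write
$$
\|f\|_*=\int_1^2|f(t)|_*\,dt .
$$
Constants $C$ depend only on $d,p,r,s$ and the cutoff functions fixed below.

## 2. The drift

Fix a smooth nondecreasing function $S$ with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. Fix $\chi\in C_c^\infty(\{|x|<1\})$ with $\chi=1$ on $\{|x|\le\frac12\}$. Define a matrix field $\Psi$ by
$$
(\Psi(x)\xi)_i=\frac1{d-1}\sum_{j=1}^d\partial_j\big[\chi(x)(\xi_ix_j-x_i\xi_j)\big],\qquad \xi\in\mathbb R^d .
$$
The field $\Psi\xi$ is divergence-free by antisymmetry. It is supported in the unit ball and equals $\xi$ on $\{|x|\le\frac12\}$.

Fix an integer $k$ such that
$$
k\cdot\min\Big\{1,\ \frac dp+\frac1r-1,\ \frac ds-1\Big\}\ge2d+3, \tag{4}
$$
and put $D=k(d+2)$.

### The timetable at resolution $N$

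Let $N\ge3$ be an integer. The balls will have radius $\ell$ and travel time $\tau$, where
$$
\ell=N^{-k},\qquad \tau=N^{-k-1}.
$$
Divide $Q$ into $N^d$ cubic **cells** $Q_a$ of side $1/N$, indexed by their centres $a$. Divide $[1,2]$ into $N^2$ **slots** $I$ of length $N^{-2}$.

A **trip** is a triple $e=(I,a,b)$ consisting of a slot and two centres. Whenever we sum over $e$, the letters $a$ and $b$ denote its origin and destination.

Give each trip a **window** $(t_e,t_e+3\tau)\subset I$ by placing the windows of a slot one after another in lexicographic order. They fit, because $3\tau N^{2d}\le N^{-2}$. Set
$$
\alpha_e(t)=S\Big(\frac{t-t_e}\tau\Big),\qquad
z_e(t)=a+(b-a)\,S\Big(\frac{t-t_e}\tau-1\Big),\qquad
\beta_e(t)=S\Big(\frac{t-t_e}\tau-2\Big).
$$
These functions describe loading, travel and unloading, which occupy the three thirds of the window. Define
$$
w^{(N)}(t,x)=\sum_e\Psi\Big(\frac{x-z_e(t)}\ell\Big)\dot z_e(t).
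$$
This field is smooth and divergence-free. It is supported in $K$ because $\ell<1/(2N)$.

At each time, at most one term of the sum is nonzero. That term is bounded by $C/\tau$ and supported in a ball of radius $\ell$. The total travel time is at most $N^{2d+2}\tau$. Hence
$$
\|w^{(N)}\|_{L^r_tL^p}\le C\tau^{-1}\ell^{d/p}(N^{2d+2}\tau)^{1/r}\le CN^{2d+2-k(\frac dp+\frac1r-1)} .
$$
The same computation applies with $(p,r)$ replaced by $(s,\infty)$ or $(1,1)$. By (4),
$$
\|w^{(N)}\|_{L^r_tL^p}+\|w^{(N)}\|_{C_tL^s}+\iint|w^{(N)}|\le\frac CN,\qquad |w^{(N)}|\le\frac C\tau\le CN^D. \tag{5}
$$

### Definition of $v$

For $n\ge0$ put
$$
B=3D+3,\qquad A_n=2^{B^n},\qquad N_n=A_n^3,\qquad w_n=w^{(N_n)},
$$
so that $A_{n+1}=A_n^B$. Define
$$
v=\sum_{n\ge0}w_n,\qquad \epsilon=\frac1{2B^2}.
$$
By (5), the series converges absolutely in $L^r_tL^p\cap C_tL^s$. Thus $v$ belongs to this space, is divergence-free, and is supported in $K$. To fix a Borel representative, set $v=0$ on the null set where $\sum_n|w_n|=\infty$.

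## 3. Loading the trips

The next lemma says that the timetable can cancel any source up to a small error. Mass waits in bumps at the cell centres and is carried between them by the balls. Loading and unloading move mass only within a cell, which costs $O(1/N)$ per unit mass in the norm $\|\cdot\|_*$. Ignoring diffusion during a trip costs $O(\tau/\ell)=O(1/N)$ per unit mass.

**Lemma.** *Let $N\ge3$, let $w=w^{(N)}$, and let $f$ be a source with $|f|\le A$. There is a source $\theta$ with $\theta(1)=\theta(2)=0$ such that $\theta$ and the source*
$$
g=f+\partial_t\theta-\Delta\theta+\operatorname{div}(w\theta)
$$
*satisfy:*

* **(a)** $\theta\ge-CA/N$ *and* $\ \sup_t\|\theta(t)\|_{L^1}\le CA/N$;
* **(b)** $\iint|w||\theta|\le\|f\|_*+CA/N$;
* **(c)** $\|g\|_*\le CA/N$;
* **(d)** $|\theta|+|\nabla\theta|+|g|\le CAN^D$.

**Proof.** *The loads.* For each slot $I$, put $F_I=\int_If\,dt$, and let $\pi_I$ be the measure given by Kantorovich–Rubinstein duality for $F_I$. The load of the trip $e=(I,a,b)$ is
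$$
m_e=\pi_I(Q_a\times Q_b)\ge0 .
$$
In slot $I$, the total load leaving a centre $a$ is $\int_{Q_a}F_I^-$, and the total load arriving there is $\int_{Q_a}F_I^+$. Both are at most $AN^{-d-2}$.

On $Q_a\times Q_b$ we have $|b-a|\le|x-y|+\sqrt d/N$. Also $\sum_I|F_I|_*\le\|f\|_*$. Therefore
$$
m_e\le AN^{-d-2},\qquad \sum_em_e\le A,\qquad \sum_em_e|b-a|\le\|f\|_*+\frac{CA}N. \tag{6}
$$

*The correction.* Fix a probability density $\phi\in C_c^\infty(\{|x|<\frac12\})$, and put
$$
\phi_a(x)=N^d\phi(N(x-a)),\qquad
\psi_e(t,x)=\ell^{-d}\phi\Big(\frac{x-z_e(t)}\ell\Big),\qquad
Pf(t)=\sum_a\phi_a\int_{Q_a}f(t,y)\,dy .
$$
Define $\theta=\theta^{\rm move}+\theta^{\rm rest}$, where
$$
\theta^{\rm move}=\sum_em_e(\alpha_e-\beta_e)\psi_e,\qquad
\theta^{\rm rest}=\sum_em_e(\beta_e\phi_b-\alpha_e\phi_a)-\int_1^tPf(t')\,dt' .
$$
All the bumps have mass one and are supported in $Q$, and $Pf(t)$ has mean zero. Hence $\theta$ is a source, and so is $g$.

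The factor $\alpha_e-\beta_e$ lies in $[0,1]$ and vanishes outside the window of $e$. The windows are disjoint, so (6) gives
$$
\theta^{\rm move}\ge0,\qquad \|\theta^{\rm move}(t)\|_{L^1}\le\frac AN,\qquad
\iint|\nabla\theta^{\rm move}|\le\frac{C\tau}\ell\sum_em_e\le\frac{CA}N. \tag{7}
$$

Next write $\theta^{\rm rest}=\sum_ac_a(t)\phi_a$, so that $c_a(1)=0$. The coefficient $c_a$ has three contributions: arrivals, departures and the source. Its increment over a full slot $I$ is
$$
\int_{Q_a}F_I^+-\int_{Q_a}F_I^--\int_{Q_a}F_I=0 .
$$
Thus $c_a$ vanishes at the endpoints of every slot. In particular, $\theta(1)=\theta(2)=0$.

Within a slot, each of the three contributions varies by at most $AN^{-d-2}$, so $|c_a|\le3AN^{-d-2}$. Since the $\phi_a$ have disjoint supports,
$$
|\nabla^j\theta^{\rm rest}|\le CAN^{j-2},\qquad j=0,1,2. \tag{8}
$$
Estimates (7) and (8) prove (a).

*The flux.* During the window of $e$, we have $w=\dot z_e$ on the support of $\psi_e$. Moreover, $\alpha_e-\beta_e=1$ whenever $\dot z_e\ne0$. Using also (5) and (8), we obtain
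$$
\iint|w|\,\theta^{\rm move}=\sum_em_e\int|\dot z_e|\,dt=\sum_em_e|b-a|,\qquad
\iint|w||\theta^{\rm rest}|\le\frac{CA}N. \tag{9}
$$
Together with (6), this proves (b).

*The new error.* For the same reason, $\partial_t\psi_e+\operatorname{div}(w\psi_e)=0$ during the window of $e$. Consequently
$$
g=(f-Pf)+\sum_em_e\big[\dot\alpha_e(\psi_e-\phi_a)-\dot\beta_e(\psi_e-\phi_b)\big]+\operatorname{div}\big(w\theta^{\rm rest}-\nabla\theta\big). \tag{10}
$$
We bound the three terms in $\|\cdot\|_*$ using (3).

* The function $f-Pf$ has mean zero on each cell, and $\iint|f-Pf|\le2A$. It contributes at most $CA/N$.
* When $\dot\alpha_e\ne0$ we have $z_e=a$. Then $\psi_e-\phi_a$ has mean zero, is supported in $Q_a$, and has $L^1$ norm at most $2$. The same holds for $\psi_e-\phi_b$ in $Q_b$ when $\dot\beta_e\neq0$. Since $\int|\dot\alpha_e|\,dt=\int|\dot\beta_e|\,dt=1$, the sum contributes at most $CN^{-1}\sum_em_e\le CA/N$.
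* The last term contributes at most $\iint(|w||\theta^{\rm rest}|+|\nabla\theta|)\le CA/N$, by (7)–(9).

This proves (c).

Finally, at most one window is active at any time, and $m_e\le A$. Hence $|\nabla^j\theta^{\rm move}|\le CA\ell^{-d-j}$ for $j\le2$, and the sum in (10) is bounded by $CA\tau^{-1}\ell^{-d}$. Also $|f-Pf|\le CA$ and
$$
|\operatorname{div}(w\theta^{\rm rest})|=|w\cdot\nabla\theta^{\rm rest}|\le CA/\tau .
$$
Since $\tau^{-1}\le\ell^{-2}$ and $\ell^{-d-2}=N^D$, these bounds and (8) give (d). ∎

## 4. Proof of the theorem

Fix $\mu$ and $\gamma$, and let $h(t)=e^{t\Delta}\mu$. This function is smooth and positive for $t>0$, so $c=\min_Kh>0$. Take any
$$
\eta\in C_c^\infty((0,1)^d)\qquad\text{with}\qquad \int\eta=0,\qquad |\eta|\le\gamma c/2 .
$$
We construct a weak solution that has properties 1 and 2 and whose density at time $2$ is $h(2)+\eta$. There are infinitely many such $\eta$, so this proves the theorem.

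### Step 1. Iteration

We work on the time interval $[1,2]$. Put $v_n=\sum_{j<n}w_j$. For all $n$ from some index $n_0$ on, we construct smooth functions $\rho_n$ such that
$$
f_n:=\partial_t\rho_n-\Delta\rho_n+\operatorname{div}(v_n\rho_n)
$$
is a source and
$$
|v_n|+|\rho_n|+|\nabla\rho_n|+|f_n|\le A_n\quad\text{on }K. \tag{11}
$$

Start with $\rho_{n_0}=h+(t-1)\eta$, a function that does not depend on the choice of $n_0$. Then
$$
f_{n_0}=\eta-(t-1)\Delta\eta+\operatorname{div}(v_{n_0}\rho_{n_0})
$$
is a source. Its last term equals $v_{n_0}\cdot\nabla\rho_{n_0}$. By (5),
$$
|v_n|\le C\sum_{j<n}A_j^{3D}\le CA_{n-1}^{B-3}=o(A_n)\qquad(n\to\infty).
$$
So (11) holds at $n=n_0$ for every sufficiently large $n_0$.

Given $\rho_n$, apply the Lemma with $(f,A,N)=(f_n,A_n,N_n)$ to obtain $\theta_n$ and $g_n$. Put $\rho_{n+1}=\rho_n+\theta_n$. Then
$$
f_{n+1}=g_n+\operatorname{div}(v_n\theta_n+w_n\rho_n)=g_n+v_n\cdot\nabla\theta_n+w_n\cdot\nabla\rho_n \tag{12}
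$$
is a source.

By (5), (d) and (11), both $|w_n|+|\theta_n|$ and the left side of (11) at level $n+1$ are at most
$$
CA_n^2N_n^D=CA_n^{B-1}=\frac{C}{A_n}\,A_{n+1}.
$$
We take $n_0$ so large that $A_{n_0}$ exceeds this constant $C$. Then (11) propagates, and for all $n\ge n_0$,
$$
|w_n|+|\theta_n|\le A_{n+1}. \tag{13}
$$
Moreover, (3), (5), (a), (c), (11) and (12) give
$$
\|f_{n+1}\|_*\le\|g_n\|_*+A_n\iint\big(|\theta_n|+|w_n|\big)\le\frac{CA_n^2}{N_n}=\frac C{A_n}. \tag{14}
$$

### Step 2. The limit density

By (a),
$$
\theta_n\ge-CA_n^{-2}\,\mathbf 1_K,\qquad \sup_t\|\theta_n(t)\|_{L^1}\le CA_n^{-2}. \tag{15}
$$
Thus $\rho_n$ converges in $C([1,2];L^1)$ to a function $\rho$ with $\int\rho(t)\,dx=1$. Every $\theta_n$ vanishes at $t=1$ and $t=2$, so
$$
\rho(1)=h(1),\qquad\rho(2)=h(2)+\eta .
$$
Our last requirement on $n_0$ is that $C\sum_{n\ge n_0}A_n^{-2}\le\gamma c/2$, with $C$ as in (15). Then for every $t\in[1,2]$,
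$$
\rho(t)\ge h(t)-\gamma c\,\mathbf 1_Q\ge(1-\gamma)h(t).
$$
Set $\rho(t)=h(t)$ for $0<t<1$. Then $\rho\in C((0,2];L^1)$. The measures $\mu_t=\rho(t)\,dx$, with $\mu_0=\mu$, form a weakly continuous curve of probability measures.

### Step 3. Integrability of the drift

On $K$, the function
$$
G=|\rho_{n_0}|+\sum_{j\ge n_0}|\theta_j|
$$
is integrable and dominates $\rho$ and every $|\rho_n|$.

Let $n>n_0$. By (11) and (13), the part $|\rho_{n_0}|+\sum_{n_0\le j<n}|\theta_j|$ of $G$ is at most $\sum_{j\le n}A_j\le2A_n$. Using (13) once more,
$$
\iint|w_n|G\le2A_n\iint|w_n|+\iint|w_n||\theta_n|+A_{n+1}\sum_{j>n}\iint|\theta_j| .
$$
The first term is at most $CA_n^{-2}$ by (5). The second is at most $CA_{n-1}^{-1}$ by (b) and (14). The third is at most $CA_{n+1}^{-1}$ by (15).

Since $|w_n|^\epsilon\le A_{n+1}^\epsilon=A_{n-1}^{1/2}$, we conclude that
$$
\iint|w_n|^{1+\epsilon}G\le CA_{n-1}^{-1/2},\qquad n>n_0 .
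$$
The finitely many remaining $w_n$ are bounded. Minkowski's inequality now shows that
$$
V:=\sum_{n\ge0}|w_n|\in L^{1+\epsilon}(K,\,G\,dx\,dt).
$$
In particular,
$$
\iint|v|^{1+\epsilon}\rho<\infty. \tag{16}
$$
Also $|v_n\rho_n|\le VG\in L^1(K)$, and $v_n\rho_n\to v\rho$ almost everywhere. By dominated convergence, $v_n\rho_n\to v\rho$ in $L^1(K)$.

### Step 4. The equation

For $\zeta\in C_c^2(\mathbb R^d)$ and $t\in[1,2]$, the definition of $f_n$ gives
$$
\Big|\int\zeta\,\big(\rho_n(t)-h(1)\big)\,dx-\int_1^t\!\!\int\rho_n\,(\Delta\zeta+v_n\cdot\nabla\zeta)\,dx\,dt'\Big|\le\|\nabla\zeta\|_\infty\|f_n\|_* .
$$
The right side tends to zero by (14). Steps 2 and 3 allow us to pass to the limit on the left. On $[0,1]$ we have $v=0$, and $\mu_t$ is the heat flow of $\mu$. Hence (2) holds on all of $[0,2]$.

The superposition principle gives a weak solution of (1) with marginals $\mu_t$. Property 1 is (16). Property 2 and the identity $\rho(2)=h(2)+\eta$ were proved in Step 2. ∎
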